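\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\CG}{\mathfrak{C}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\ka}{\Bbbk}
\newcommand{\kka}{\overline{\Bbbk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\title{Images of del Pezzo surfaces of high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

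\begin{document}

\begin{abstract}
Let $X$ be a del Pezzo surface with a point over a perfect field $\ka$, and let $f\colon X\to Y$ be a separable morphism onto a normal projective surface. We prove that $Y$ is $\ka$-rational if the degree of $X$ is at least five. If the degree is four and $Y$ is not $\ka$-rational, then $f$ is geometrically the quotient by a group of order $1$, $2$ or $4$. This extends Trepalin's theorem on quotients in characteristic zero to morphisms that need not be Galois. In degree two there are non-$\ka$-rational images under morphisms of arbitrarily large degree.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the rationality of surfaces that are images of del Pezzo surfaces over a nonclosed field $\ka$. As in \cite{Tr18}, a surface is called \textit{$\ka$-rational} if it is birational to the plane over $\ka$, and \textit{rational} if it becomes so over the algebraic closure $\kka$.

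L\"uroth's theorem fails for surfaces over nonclosed fields. For instance, a minimal del Pezzo surface of degree $4$ over $\Q$ with a rational point is $\Q$-unirational but not $\Q$-rational (see \cite{Man74}, \cite{Isk96}). Trepalin showed that quotients behave much better. Let $\ka$ have characteristic zero, let $X$ be a del Pezzo surface with $X(\ka)\ne\varnothing$, and let $G\subset\Aut(X)$ be finite. By \cite[Theorem 1.1]{Tr18}, which builds on \cite{Tr14}, the surface $X/G$ is $\ka$-rational if $K_X^2\geqslant5$. It is also $\ka$-rational if $K_X^2=4$, unless $G$ has order $1$, $2$ or $4$ and acts with isolated fixed points. Trepalin later treated quotients in all degrees, assuming only that $X/G$ has a smooth $\ka$-point; the results are collected in \cite{Tr19}. The proofs go through the possible groups. Images under general finite morphisms were studied over $\mathbb C$ by Gurjar, Pradeep and Zhang \cite{GPZ02}, for the source $\Pro^2$ and a Gorenstein target.

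We show that in the theorem of \cite{Tr18} no group is needed. The quotient map can be replaced by any separable surjective morphism, in any characteristic, and the exceptions remain the same.

\begin{theorem}\label{main}
Let $\ka$ be a perfect field, let $X$ be a del Pezzo surface over $\ka$ with $K_X^2\geqslant4$, and let $f\colon X\to Y$ be a separable surjective morphism onto a normal projective surface. If $K_X^2=4$, exclude the following two cases:
\begin{enumerate}
\item[(i)] $f$ is an isomorphism;
\item[(ii)] $\operatorname{char}\ka\ne2$, and over $\kka$ the morphism $f$ is the quotient by a group of order $2$ or $4$ acting with isolated fixed points.
\end{enumerate}
Then $Y$ is $\ka$-birational to a smooth projective rational surface $S$ with $K_S^2\geqslant5$. In particular, $Y$ is $\ka$-rational if $X(\ka)\ne\varnothing$ or if $Y$ has a smooth $\ka$-point.
\end{theorem}

\begin{corollary}
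Let $X$ be a del Pezzo surface of degree at least $4$ over a perfect field $\ka$, with $X(\ka)\ne\varnothing$. If $X\to Y$ is a separable morphism onto a normal projective surface and its degree does not divide $4$, then $Y$ is $\ka$-rational.
\end{corollary}

Both exceptions occur by \cite{Tr18}. Separability cannot be dropped, and in degree $2$ a morphism with non-$\ka$-rational image need not be a quotient. We do not know whether it must be birationally a quotient in degree $3$, and we do not treat imperfect fields.

To prove Theorem \ref{main} we work over $\kka$ and let a group act on $Y$ alone, with no action on $X$. This allows us to pass to the universal cover of the smooth locus of $Y$, a construction also used in \cite{GPZ02}. If the smooth locus is simply connected and the Picard number is at most two, a lattice argument suffices. If the Picard number is larger, we find two fibrations on $Y$, and Galois theory then determines $Y$. Induction on $\deg f$ leaves a few quotients by small groups. For these we use Trepalin's method of contracting disjoint $(-1)$-curves on the resolution, but we do not assume the results of \cite{Tr18}.

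Section 2 contains the preliminary material. Section 3 deals with images whose smooth locus is simply connected. Degrees at least $5$ are treated in Section 4, and degree $4$ in Section 5, where Theorem \ref{main} is proved. Section 6 contains the examples.

\begin{notation}
The field $\ka$ is perfect of characteristic $p\geqslant0$. In Sections 2--5, except in the proof of Theorem \ref{main}, surfaces are normal, projective and defined over $\kka$. We write $Y^0$ for the smooth locus of $Y$, $\Cl(Y)$ for its divisor class group, and $\rho(Y)$ for its Picard number. Del Pezzo surfaces are smooth, and their $(-1)$-curves are called \textit{lines}. A \textit{negative curve} is an irreducible curve with negative self-intersection. A \textit{fibration} is a morphism $\varphi\colon Y\to\Pro^1$ with $\varphi_*\mathcal O_Y=\mathcal O_{\Pro^1}$, taken up to automorphisms of $\Pro^1$. A group \textit{acts with isolated fixed points} if no nontrivial element fixes a curve pointwise. Cyclic and symmetric groups are denoted by $\CG_n$ and $\SG_n$.
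\end{notation}

\section{Preliminaries}

\subsection{$\Gamma$-minimal rational surfaces}

We treat Galois groups and groups of automorphisms together.

\begin{definition}
A \textit{$\Gamma$-surface} is a surface $Y$ with an action of a group $\Gamma$ by automorphisms of the scheme $Y$, not necessarily $\kka$-linear, that preserves the numerical class of an ample divisor. It is \textit{good} if it is $\Gamma$-birational to a smooth rational $\Gamma$-surface $S$ with $K_S^2\geqslant5$.

We write $G\lhd\Gamma$ if $G$ is a finite group of $\kka$-automorphisms of $Y$ that is a normal subgroup of the image of $\Gamma$. In this case $Y/G$ is a $\Gamma$-surface.
\end{definition}

The group $\Gamma$ preserves intersection numbers and the canonical class. By the Hodge index theorem it acts on numerical classes through a finite group. Minimal resolutions and equivariant contractions of $\Gamma$-surfaces are $\Gamma$-surfaces.

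\begin{theorem}[{see \cite[Theorem 1]{Isk79}, \cite[Example 2.18]{KM98}}]\label{MMP}
A smooth rational $\Gamma$-surface $V$ has a birational $\Gamma$-morphism onto a smooth surface $Z$ that is either a del Pezzo surface with $\operatorname{rk}\Pic(Z)^\Gamma=1$ or a $\Gamma$-equivariant conic bundle with $\operatorname{rk}\Pic(Z)^\Gamma=2$. Every $\Gamma$-equivariant fibration of $V$ with general fibre $\Pro^1$ factors through such a conic bundle.
\end{theorem}

The usual proof contracts $K$-negative extremal rays of the invariant part of the Mori cone. It uses only the action on $\Pic(V)$, so it applies in our setting. The conic bundle $Z$ has $8-K_Z^2$ singular fibres, and the two components of each are exchanged by an element of $\Gamma$.

\begin{lemma}\label{toric}
A $\Gamma$-surface that is toric is good.
\end{lemma}

\begin{proof}
The minimal resolution is toric, and so is the surface $Z$ of Theorem \ref{MMP}. A toric del Pezzo surface has degree at least $6$, and a toric conic bundle has at most two singular fibres.
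\end{proof}

\subsection{Singularities}

We use the following properties of rational singularities (see \cite{Art66}, \cite{Lip69}). They are $\Q$-factorial, and the Gorenstein ones are Du Val. The exceptional divisor of the minimal resolution $V$ is a tree of smooth rational curves with self-intersections at most $-2$. Every nonzero effective exceptional divisor $x$ satisfies
\begin{equation}\label{Artin}
x^2+K_V\cdot x\leqslant-2.
\end{equation}
A singularity of type $E_8$ is factorial.

\begin{lemma}\label{E8}
A smooth rational surface does not contain two disjoint configurations of $(-2)$-curves of type $E_8$.
\end{lemma}

\begin{proof}
Otherwise contract them to get a locally factorial surface $W$. An integral curve $C\subset W$ with $C^2\leqslant0$ and $K_W\cdot C<0$ has arithmetic genus $0$. So it is a smooth Cartier divisor and misses the singular points. Hence the minimal model program for $W$ (see \cite{KM98}, \cite{Tan14}) keeps both singular points and cannot end with a fibration. It therefore ends with a surface of Picard number $1$ with $K^2>0$. But the minimal resolution of that surface is rational of Picard number $17$, so $K^2=-7$.
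\end{proof}

The next proof combines the argument that singles out $E_8$ among rational singularities (cf.\ \cite{Lip69}) with Manin's invariant $H^1(\Pic)$ from \cite{Man74}.

\begin{proposition}\label{lattice}
Let $Y$ be a rational $\Gamma$-surface with rational singularities. If $\Cl(Y)$ is torsion-free and $\rho(Y)\leqslant2$, then $Y$ is good.
\end{proposition}

\begin{proof}
Let $V$ be the minimal resolution, and let $\Lambda$ be the lattice spanned by the exceptional curves. There is an exact sequence
\begin{equation}\label{seq}
0\to\Lambda\to\Pic(V)\to\Cl(Y)\to0.
\end{equation}
Since $\Pic(V)$ is unimodular and $\Lambda$ is primitive, the natural map $\Cl(Y)\to\Lambda^*/\Lambda$ is surjective.

We claim that an element $g\in\Gamma$ acting trivially on $\Cl(Y)$ preserves every exceptional curve. Otherwise, passing to a power, we may assume that $g$ has prime order on the dual graph, which is a forest. Then there is a subtree $T$ with $T\cap gT=\varnothing$ of one of two kinds:
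\begin{enumerate}
\item[(a)] $T$ is a connected component, or a branch at a vertex fixed by $g$;
\item[(b)] $g$ has order $2$, and $T\cup gT$ is a connected component in which the two halves are joined by an edge from a vertex $v\in T$ to $gv$.
\end{enumerate}
In case (b) put $\varepsilon=1$. In case (a) put $\varepsilon=0$ and choose any $v\in T$. Consider the negative definite form
$$
\langle a,b\rangle=(a-ga)\cdot b=a\cdot b-\varepsilon a_vb_v
$$
on $\Z^T$. Given a linear function $\lambda\colon\Z^T\to\Z$, define $x\in\Q^T$ by $\langle x,\cdot\rangle=\lambda$, and let $y\in\Lambda^*$ be the extension of $\lambda$ by zero. Pairing with each exceptional curve shows that $x-gx=y-gy$. The right side lies in $\Lambda$, because $g$ is trivial on $\Lambda^*/\Lambda$. Thus $x$ is integral, and the form is unimodular.

Now take $\lambda(w)=\langle w,w\rangle+2\leqslant0$ for $w\in T$. Then $x$ is effective, and the equality $\langle x,x\rangle=\lambda(x)$ reads
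$$
x^2+K_V\cdot x=\varepsilon x_v(x_v-1)\geqslant0.
$$
By \eqref{Artin} we get $x=0$, so $\lambda=0$. Therefore $\varepsilon=0$ and $T$ is a unimodular tree of $(-2)$-curves, that is, $E_8$. The pair $T$, $gT$ contradicts Lemma \ref{E8}, and the claim follows.

So $\Gamma$ acts on $\Pic(V)$ through its image in $\Aut\Cl(Y)$. This finite group fixes a nonzero vector in a lattice of rank at most $2$. Hence the action factors through $\CG_2$, and $H^1(\CG_2,\Cl(Y))$ has order at most $2$. Since $\Lambda$ is a permutation module, \eqref{seq} gives the same bound for $\Pic(V)$. It then holds for the direct summand $\Pic(Z)$, where $Z$ is given by Theorem \ref{MMP}. Write $\Pic(Z)$ as a sum of $\alpha$ trivial, $\beta$ sign and $\gamma$ regular $\Z[\CG_2]$-modules. Then $\beta\leqslant1$ and $\alpha+\gamma\leqslant2$. Thus $\rho(Z)=\alpha+\beta+2\gamma\leqslant5$, that is, $K_Z^2\geqslant5$.
\end{proof}

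\subsection{Quotients}

For a separable morphism $h\colon\Pro^1\to\Pro^1$ of degree $\delta$ and a finite set $\Sigma$, the Hurwitz formula gives
\begin{equation}\label{Hurwitz}
|h^{-1}(\Sigma)|\geqslant(|\Sigma|-2)\delta+2.
\end{equation}

\begin{lemma}\label{conic}
Let $S\to\Pro^1$ be a $\Gamma$-equivariant conic bundle on a smooth surface, and let $G\lhd\Gamma$. If at most three fibres of $S/G\to\Pro^1/G$ are not prime divisors, then $S/G$ is good. This is always the case if $K_S^2\geqslant5$.
\end{lemma}

\begin{proof}
Resolve $S/G$ and pass to a conic bundle $Z\to\Pro^1/G$ as in Theorem \ref{MMP}. A fibre of $S/G$ that is a prime divisor defines a valuation. This valuation is invariant under the stabilizer of the fibre and has value $1$ on a local parameter of the base. If the corresponding fibre of $Z$ were singular, the centre of the valuation would be its node, and the value would be at least $2$. Hence $Z$ has at most three singular fibres.

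Now let $K_S^2\geqslant5$, so that $S$ has at most three singular fibres. Suppose that the fibres of $S/G$ over four points are not prime. Then the degree $\delta$ of $\Pro^1\to\Pro^1/G$ is at least $2$. Each of the four points is either a branch point, with at most $\delta/2$ preimages, or has $\delta$ preimages that all carry singular fibres. The second case occurs at most once, and only if $\delta\leqslant3$. So there are fewer than $2\delta+2$ preimages in total, contrary to \eqref{Hurwitz}.
\end{proof}

The following lemma is a uniform version of a construction used several times in \cite{Tr18}.

\begin{lemma}\label{DuVal}
Let $X$ be a del Pezzo $\Gamma$-surface. Let $G\lhd\Gamma$ act with isolated fixed points, and assume that $Y=X/G$ has Du Val singularities. Let $B_1,\dots,B_m$ be distinct $G$-invariant effective divisors permuted by $\Gamma$, with $-K_X\cdot B_i=|G|$. Suppose that for all $i,j$, including $i=j$, one has $B_i\cdot B_j\leqslant|G|$, and that in case of equality $B_i\cap B_j$ contains a point with nontrivial stabilizer. Then the images of the $B_i$ give $m$ disjoint $(-1)$-curves on the minimal resolution of $Y$. Contracting them yields a smooth $\Gamma$-surface with $K^2=K_X^2/|G|+m$.
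\end{lemma}

\begin{proof}
The divisor $B_i$ is the pull-back of a divisor $C_i$ with $-K_Y\cdot C_i=1$. Since $-K_Y$ is ample and Cartier, $C_i$ is prime. The proper transforms satisfy $\widetilde C_i\cdot\widetilde C_j\leqslant C_i\cdot C_j$, with strict inequality if $C_i$ and $C_j$ pass through a common singular point. Hence $\widetilde C_i\cdot\widetilde C_j\leqslant0$ for all $i,j$. So the curves are disjoint, and they are $(-1)$-curves by adjunction.
\end{proof}

\subsection{Finite morphisms}

On a del Pezzo surface every nef divisor is semiample, and the curves orthogonal to a nef and big divisor are disjoint lines. Therefore a morphism from a del Pezzo surface onto a surface is either finite, or factors through a finite morphism from a del Pezzo surface of larger degree.

\begin{lemma}\label{finite}
Let $f\colon X\to Y$ be a finite separable morphism from a del Pezzo surface onto a surface.
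\begin{enumerate}
\item[(i)] The surface $Y$ is rational, its singularities are rational, and $-K_Y$ is big.
\item[(ii)] The Mori cone of $Y$ is rational polyhedral, and nef divisors on $Y$ are semiample. Each negative curve can be contracted, and its preimage is a disjoint union of lines.
\item[(iii)] The \'etale fundamental group $G$ of $Y^0$ is finite. Let $\widehat Y$ be the normalization of $Y$ in the universal cover of $Y^0$. Then $f$ factors through $\widehat Y$.
\item[(iv)] If $\Cl(Y)$ has torsion, then $G$ has a quotient of prime order different from $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A separably unirational surface is rational \cite{Zar58}. We have $K_X=f^*K_Y+R$ with $R\geqslant0$. So $-K_Y$ is big and $H^2(Y,\mathcal O_Y)=H^0(Y,K_Y)^*=0$. For a resolution $r\colon V\to Y$ the Leray spectral sequence now gives $R^1r_*\mathcal O_V=0$.

(ii) The Mori cone of $Y$ is the image of that of $X$. Semiampleness descends along $f$ by taking norms of sections. If $C$ is a negative curve and $H$ is ample, then for a suitable $t>0$ the class $H+tC$ is nef, big and orthogonal only to $C$.

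(iii) The complement of a finite set in $X$ is simply connected. So every finite \'etale cover of $Y^0$ becomes trivial over $f^{-1}(Y^0)$.

(iv) Let $D$ have prime order $l$ in $\Cl(Y)$. Since $\Pic(X)$ is torsion-free, $f^*D$ is the divisor of a function $\psi\notin\kka(Y)$ with $\psi^l\in\kka(Y)$. Separability gives $l\ne p$, and $\psi$ defines a cyclic \'etale cover of $Y^0$ of degree $l$.
\end{proof}

If $Y$ is a $\Gamma$-surface, every element of $\Gamma$ lifts to $\widehat Y$. Let $\widehat\Gamma$ be the group of all lifts. Then $\widehat Y$ is a $\widehat\Gamma$-surface, $G\lhd\widehat\Gamma$ acts with isolated fixed points, and $Y=\widehat Y/G$.

We call a $\Gamma$-surface $Y$ as in Lemma \ref{finite} \textit{incontractible} if every $\Gamma$-invariant nef and big divisor class on it is ample. By (ii), every such $Y$ has a birational $\Gamma$-morphism onto an incontractible one. If $Y$ is incontractible, then $-K_Y$ is ample. Indeed, the positive part of its Zariski decomposition is invariant, hence ample, so the negative part vanishes.

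\section{Images with simply connected smooth locus}

The aim of this section is the following statement. Here and below $\Gamma$ is not assumed to act on the source of $f$.

\begin{proposition}\label{simply}
Let $X$ be a del Pezzo surface of degree $d\geqslant4$, and let $f\colon X\to Y$ be a finite separable morphism onto an incontractible $\Gamma$-surface. If $Y^0$ is simply connected, then $Y$ is good or $f$ is an isomorphism.
\end{proposition}

We first look for fibrations on $Y$.

\begin{lemma}\label{count}
Let $f\colon X\to Y$ be a finite separable morphism from a del Pezzo surface of degree $d\geqslant4$ onto a surface with $\rho(Y)=3$ and with no fibration. Then $d=4$ and $Y$ has exactly five negative curves.
\end{lemma}

\begin{proof}
The Mori cone is polyhedral of dimension $3$, so its extremal rays are spanned by the negative curves $C_1,\dots,C_s$. Each two-dimensional face is orthogonal to a nef class, which is big since there is no fibration. Hence adjacent curves are disjoint. The intersection form has signature $(1,2)$, so there are neither three pairwise orthogonal negative vectors nor two mutually orthogonal planes. Therefore $s\geqslant5$.

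Let $c_i$ be the positive real multiple of $f^*C_i$ with $c_i^2=-1$. It is a combination of disjoint lines in which the squares of the coefficients sum to $1$, and different $c_i$ involve different lines. A line of $X$ meets at most $\nu$ other lines, where $\nu=5$ for $d=4$ and $\nu=3$ for $d\geqslant5$. So $(\sum z_\ell\,\ell)^2\leqslant(\nu-1)\sum z_\ell^2$ for real $z_\ell$. Thus the largest eigenvalue $\theta$ of the matrix $(c_i\cdot c_j)$ satisfies $0<\theta\leqslant\nu-1$.

Let $(x_i)$ be a unit eigenvector for $\theta$. Put $H=\theta^{-1/2}\sum x_ic_i$ and $h_i=H\cdot c_i$. Then $H^2=1$ and $\sum h_i^2=\theta$. Write $c_i=h_iH+w_i$. After a change of sign of the form, the $w_i$ are vectors of length $\sqrt{1+h_i^2}$ in a Euclidean plane. For $i\ne j$ we have $c_i\cdot c_j\geqslant0$, so the angle $\alpha$ from $w_i$ to $w_j$ satisfies
$$
\cos\alpha\leqslant\frac{h_ih_j}{\sqrt{(1+h_i^2)(1+h_j^2)}}\leqslant\frac{u}{1+u},\qquad u=\frac{h_i^2+h_j^2}{2}.
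$$
Equivalently, $1+u\geqslant1/(1-\cos\alpha)$. Choose $m$ of the vectors, order them cyclically, and add these inequalities for consecutive pairs. The function $1/(1-\cos\alpha)$ is convex on $(0,2\pi)$, so
$$
m+\theta\geqslant\frac{m}{1-\cos(2\pi/m)}.
$$
For $m=5$ this gives $\theta\geqslant\sqrt5>2$, so $d=4$. For $m=6$ it would give $\theta\geqslant6$, so $s=5$.
\end{proof}

In the next three lemmas we keep the hypotheses of Proposition \ref{simply} and assume that $\rho(Y)\geqslant3$.

\begin{lemma}\label{two}
The surface $Y$ has at least two fibrations, and the sum of the fibre classes of all its fibrations is ample.
\end{lemma}

\begin{proof}
If $\rho(Y)\geqslant4$, contract negative curves one at a time, ignoring $\Gamma$, until the Picard number is $3$. The result is a finite image of a del Pezzo surface of degree at least $5$. It has a fibration by Lemma \ref{count}, and hence so does $Y$. If $\rho(Y)=3$ and there is no fibration, the Mori cone is the cone over a pentagon. There is no element of order $5$ in $\mathrm{GL}_3(\Q)$, so $\Gamma$ fixes one of the five negative curves. This contradicts incontractibility.

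So $Y$ has a fibration. If it were unique, its class would be invariant, and the cone of invariant nef classes would have dimension at least $2$. Another extremal ray of this cone is not ample, hence not big, and gives a second fibration. Thus there are at least two. The sum of all fibre classes is then invariant, nef and big, so it is ample.
\end{proof}

Let $\varphi_1,\varphi_2$ be distinct fibrations on $Y$, with coordinates $u,v$ on their bases. The Stein factorizations of $\varphi_i\circ f$ give distinct conic bundles $\pi_1,\pi_2$ on $X$, with fibre classes $F_1,F_2$ and coordinates $x,y$ on the bases. By the Hodge index theorem, either $F_1\cdot F_2=1$, or $d=4$, $F_1\cdot F_2=2$ and $F_1+F_2=-K_X$.

Put $M=\kka(Y)$. The fields $\kka(u)$ and $\kka(v)$ are algebraically closed in $M$. As $f$ is separable, $u$ and $v$ are not $p$-th powers in $\kka(X)$ when $p>0$. So the extensions $\kka(x)/\kka(u)$ and $\kka(y)/\kka(v)$ are separable. Denote their degrees by $\delta_i$, their Galois closures by $L_i$, and the Galois groups by $G_i$. Then
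$$
\Gal(ML_i/M)=G_i,\qquad\Gal(L_1L_2/\kka(u,v))=G_1\times G_2.
$$

\begin{lemma}\label{one}
If $F_1\cdot F_2=1$, then $Y$ is toric or $f$ is an isomorphism.
\end{lemma}

\begin{proof}
The morphism $\sigma=(\pi_1,\pi_2)\colon X\to\Pro^1\times\Pro^1$ is the blowup of a set $\Sigma$ of $8-d$ points, no two of which share a coordinate. We have $d\leqslant7$ since $\rho(X)\geqslant3$. If $d=7$, then $X$ has only two conic bundles and $F_1+F_2$ is not ample, contrary to Lemma \ref{two}. Thus $|\Sigma|\geqslant2$.

We apply Goursat's lemma to $M\subset\kka(x,y)$. The subgroup $H=\Gal(L_1L_2/M)$ of $G_1\times G_2$ projects onto both factors. So $N_i=H\cap G_i$ is normal in $G_i$, and $Q=H/(N_1\times N_2)$ maps isomorphically onto each $G_i/N_i$. The fields $L_1^{N_1}$ and $L_2^{N_2}$ lie in $\kka(x)$ and $\kka(y)$, so they have the form $\kka(x')$ and $\kka(y')$. Hence
$$
M=\kka(x',y')^Q,
$$
where $Q$ acts faithfully on both $\kka(x')$ and $\kka(y')$.

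Put $Y_0=(\Pro^1_{x'}\times\Pro^1_{y'})/Q$. The Stein factorization of $(\varphi_1,\varphi_2)$ gives a birational morphism $\beta\colon Y\to Y_0$. We have $\beta f=q\sigma$, where $q\colon\Pro^1_x\times\Pro^1_y\to Y_0$ is finite. Let $z\in\Sigma$. Since $f$ is finite, $\beta^{-1}(q(z))$ is a connected curve. It is the support of a Cartier divisor, so its preimage in $X$ has no isolated points. Therefore
\begin{equation}\label{saturated}
q^{-1}(q(z))\subset\Sigma.
\end{equation}
The fibre of $(x,y)\mapsto(x',y')$ through $z$ is a product of two finite sets and lies in $\Sigma$. So it is the single point $z$. Thus each of the maps $x\mapsto x'$ and $y\mapsto y'$ is totally ramified at $|\Sigma|$ points.

Suppose that $|\Sigma|\geqslant3$. Both maps are isomorphisms by \eqref{Hurwitz}. Since $X$ is the normalization of $Y$ in $\kka(x,y)$, the group $Q$ acts on $X$ and $Y=X/Q$. A curve fixed pointwise by a nontrivial element of $Q$ is contracted by both $\pi_i$. So the ramification divisor $R$ is supported on the disjoint exceptional lines of $\sigma$. If such a line $E$ had multiplicity $m\geqslant1$ in $R$, then $f^*K_Y\cdot E=m-1\geqslant0$, although $-K_Y$ is ample. Hence $R=0$. As $Y^0$ is simply connected, $f$ is an isomorphism.

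Suppose that $|\Sigma|=2$. Choose coordinates with $\Sigma=\{(0,0),(\infty,\infty)\}$, $x'=x^a$ and $y'=y^b$, where $a,b$ are positive and not divisible by $p$. By \eqref{saturated} the group $Q$ permutes the points $(0,0)$ and $(\infty,\infty)$. The subgroup $Q_0$ fixing both acts by torus translations. So $\kka(x',y')^{Q_0}$ is the function field of a toric surface $X/A$, where $A$ is a finite subgroup of the torus, and $Y=(X/A)/(Q/Q_0)$. An element of $Q\setminus Q_0$ would induce an involution of $X/A$ of the form $t\mapsto c\,t^{-1}$. It would move every boundary curve and have finitely many fixed points in the torus, so it would give an \'etale double cover of $Y^0$. Hence $Q=Q_0$ and $Y$ is toric.
\end{proof}

\begin{lemma}\label{complementary}
If $Y$ has exactly two fibrations and $F_1\cdot F_2=2$, then $Y$ is good.
\end{lemma}

\begin{proof}
The morphism $(\varphi_1,\varphi_2)\colon Y\to\Pro^1\times\Pro^1$ is finite. The extension $ML_i/M$ is ramified only along curves in fibres of $\varphi_i$. Hence $ML_1\cap ML_2$ is unramified along every curve of $Y$, and so it equals $M$. It follows that $[M(x,y):M]=\delta_1\delta_2$. Since $[\kka(X):\kka(u,v)]=2\delta_1\delta_2$, we get $[M:\kka(u,v)]\leqslant2$. Equality holds because $\rho(Y)\geqslant3$.

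Thus $Y$ is a flat double cover of $\Pro^1\times\Pro^1$. It is Gorenstein, and $K_Y$ is a combination of the fibre classes $\Phi_1,\Phi_2$. Since $-K_Y$ is ample, adjunction gives $K_Y\cdot\Phi_i=-2$, so $-K_Y=\Phi_1+\Phi_2$. Therefore $Y$ has Du Val singularities, and its minimal resolution $V$ is a weak del Pezzo surface of degree $4$ (such surfaces are studied in \cite{CT88}).

Suppose that $Y$ is not good. Then $V=Z$ in Theorem \ref{MMP}. A del Pezzo surface of degree $4$ has ten fibrations, so $V$ contains a $(-2)$-curve and is a conic bundle. Let $\Psi$ be its fibre class. There is an orthogonal basis $e_1,\dots,e_5$ of $K_V^\perp\otimes\Q$ with $e_i^2=-1$ in which the roots are $\pm e_i\pm e_j$, and the classes of square $0$ and anticanonical degree $2$ are $-\frac12K_V\pm e_i$. Each of the latter meets every $(-1)$-curve with multiplicity $0$ or $1$.

We may assume that $\Phi_1,\Phi_2$ are $-\frac12K_V\pm e_1$. Every $(-2)$-curve is orthogonal to them and meets $\Psi$ positively. So we may assume that $\Psi=-\frac12K_V+e_2$, and then each $(-2)$-curve has class $-e_2\pm e_j$ with $j\geqslant3$. Two such classes with different $j$ have intersection $-1$. Hence only one $j$ occurs, say $j=3$. The class $-\frac12K_V+e_4$ is effective by Riemann--Roch and orthogonal to all $(-2)$-curves. So it is nef and gives a third fibration on $Y$, a contradiction.
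\end{proof}

\begin{proof}[Proof of Proposition \ref{simply}]
The group $\Cl(Y)$ is torsion-free by Lemma \ref{finite}(iv). If $\rho(Y)\leqslant2$, apply Proposition \ref{lattice}. Otherwise $Y$ has at least two fibrations by Lemma \ref{two}. If some pair has $F_1\cdot F_2=1$, apply Lemmas \ref{one} and \ref{toric}. If not, every pair has $F_1+F_2=-K_X$. Then there are exactly two fibrations, and Lemma \ref{complementary} applies.
\end{proof}

\section{Del Pezzo surfaces of degree at least $5$}

The next two statements will be proved together.

\begin{proposition}\label{DP5}
Let $f\colon X\to Y$ be a separable surjective morphism from a del Pezzo surface of degree at least $5$ onto a $\Gamma$-surface. Then $Y$ is good.
\end{proposition}

\begin{corollary}\label{quot}
If $S$ is a good $\Gamma$-surface and $G\lhd\Gamma$, then $S/G$ is good.
\end{corollary}

The induction reduces them to the following special case.

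\begin{lemma}\label{base}
Let $X$ be an incontractible del Pezzo $\Gamma$-surface of degree at least $5$. Let $G\lhd\Gamma$ be a minimal nontrivial normal subgroup acting with isolated fixed points. Then $Y=X/G$ is good.
\end{lemma}

\begin{proof}
The fundamental group of $Y^0$ is $G$. If $G$ has a quotient of prime order $l$, then by minimality it is an elementary abelian $l$-group. So by Lemma \ref{finite}(iv) and Proposition \ref{lattice}, whenever $\rho(Y)\leqslant2$ we may assume that $G$ is elementary abelian of order not divisible by $p$. By Lemma \ref{toric} we may also assume that $G$ does not lie in a two-dimensional torus of $\Aut(X)$. The blowups of $\Pro^2$ at one or two points have a distinguished line, so they do not occur. Four surfaces remain.

\textit{The plane.} As $G$ is not diagonalizable, it is conjugate to the group $\CG_3^2$ generated by $\operatorname{diag}(1,\omega,\omega^2)$, where $\omega$ is a primitive cube root of unity, and the cyclic permutation of coordinates. The singularities of $Y$ have type $A_2$. Each of the eight nontrivial characters $\chi$ occurs once in the space $H^0(X,-K_X)$ of cubic forms and defines a divisor $B_\chi$. Stabilizers act on tangent spaces with determinant $1$, so $B_\chi$ contains the fixed points of every $g$ with $\chi(g)\ne1$. Any two nontrivial characters are both nontrivial on some element. Thus Lemma \ref{DuVal} applies and gives $K^2=1+8$.

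\textit{The quadric.} If $G$ exchanged the two rulings, by minimality it would have order $2$ and would fix a curve. So $G$ preserves the rulings. It acts faithfully on each factor, since it has isolated fixed points. It is not cyclic, so $G\cong\CG_2^2$, and we may identify the factors so that the action is diagonal. The singularities of $Y$ have type $A_1$. The irreducible $G$-invariant curves of bidegree $(1,1)$ are the graphs of the four elements of $G$. Lemma \ref{DuVal} gives $K^2=2+4$.

\textit{Degree $6$.} The sum of two conic classes is nef and big but not ample. So $\Gamma$ is transitive on the three conic bundles, and its image in the symmetry group of the hexagon of lines contains the rotations of order $3$. By minimality $G$ meets the torus trivially and embeds as a minimal normal subgroup of this image. Either it is the group $\CG_3$ of these rotations, or it centralizes $\CG_3$ and is generated by the rotation of order $2$.

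If $|G|=3$, then $\rho(Y)=2$, so we may assume that $p\ne3$. The group $G$ acts on the targets of both contractions $X\to\Pro^2$ and permutes the three centres cyclically. It has three fixed points, which give singularities of type $A_2$, and three invariant lines in each plane. The six pull-backs of these lines have anticanonical degree $3$ and intersection numbers at most $2$. Lemma \ref{DuVal} gives $K^2=2+6$.

If $|G|=2$, its generator acts on the torus by $t\mapsto c\,t^{-1}$. For $p\ne2$ the singularities of $Y$ have type $A_1$, and each conic bundle has two invariant fibres. Lemma \ref{DuVal} gives $K^2=3+6$. For $p=2$ there is a unique fixed point, and it lies in the torus. Blow it up, and let $E$ be the exceptional curve. Let $L,L'$ be the pull-backs of lines under the two contractions to $\Pro^2$. The pencils $|L-E|$ and $|L'-E|$ define a birational $\Gamma$-morphism onto $\Pro^1\times\Pro^1$. There $G$ exchanges the factors, so the quotient is $\Pro^2$.

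\textit{Degree $5$.} For distinct conic classes $F,F'$, the classes $-K_X-F$ and $F+F'$ are nef and big but not ample. So $\Gamma$ has no orbit of size $1$ or $2$ on the five conic classes, and is transitive on them. Its normal subgroup $G\subset\Aut(X)=\SG_5$ is then transitive as well. These classes span $\Pic(X)\otimes\Q$, so $\rho(Y)=1$. Thus we may assume that $G\cong\CG_5$ and $p\ne5$.

A $G$-orbit of lines is an anticanonical pentagon $P=\{s=0\}$, and $G$ acts freely on $P$. The double residues of the $2$-form $1/s$ at the five vertices agree up to sign, so $s$ is $G$-invariant. Hence $G$ acts with determinant $1$ at its fixed points, and $Y$ has Du Val singularities. Fixed points exist because $\chi(\mathcal O_X)=1$. The space $H^0(X,-K_X)/\langle s\rangle=H^0(P,-K_X|_P)$ is the regular representation, as evaluation at the vertices shows. So each nontrivial character defines one anticanonical divisor, which passes through the fixed points. Lemma \ref{DuVal} gives $K^2=1+4$.
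\end{proof}

\begin{proof}[Proof of Proposition \ref{DP5} and Corollary \ref{quot}]
The proposition for morphisms of degree at most $m$ implies the corollary for groups of order at most $m$. Indeed, by Theorem \ref{MMP} we may assume that $K_S^2\geqslant5$ and that $S$ is a del Pezzo surface or a conic bundle. In the first case apply the proposition to $S\to S/G$, and in the second apply Lemma \ref{conic}.

We prove the proposition by induction on $n=\deg f$. We may replace $Y$ by an equivariant contraction and $X$ by the Stein factorization. So assume that $Y$ is incontractible and $f$ is finite. The case $n=1$ is clear. For $n>1$, factor $f$ as $X\to\widehat Y\to Y=\widehat Y/G$ by Lemma \ref{finite}(iii).

If $G$ is trivial, use Proposition \ref{simply}. If $1<|G|<n$, then $\widehat Y$ is a good $\widehat\Gamma$-surface by induction, and so is its quotient $Y$. If $|G|=n$, then $X=\widehat Y$ is a $\widehat\Gamma$-surface. It is incontractible, because its invariant $\Q$-divisor classes come from $Y$. If $G$ has a proper nontrivial subgroup $N\lhd\widehat\Gamma$, apply the induction hypothesis first to $X/N$ and then to $(X/N)/(G/N)$. Otherwise apply Lemma \ref{base}.
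\end{proof}

\section{Del Pezzo surface of degree $4$}

It remains to establish the following.

\begin{proposition}\label{DP4}
Let $f\colon X\to Y$ be a separable surjective morphism from a del Pezzo surface of degree $4$ onto a $\Gamma$-surface that is not good. Then $f$ is the quotient by a group $G$ of order $1$, $2$ or $4$ acting with isolated fixed points. If $p=2$, then $G$ is trivial.
\end{proposition}

We recall the automorphisms of $X\subset\Pro^4$; see \cite[Section 3]{DD19} for arbitrary characteristic. The ten conic classes form five pairs $F_i,F_i'$ with $F_i+F_i'=-K_X$. The group $\Aut(X)$ embeds in $W(D_5)=\CG_2^4\rtimes\SG_5$ and contains $\CG_2^4$. Its image in $\SG_5$ is induced by automorphisms of $\Pro^1$ permuting five points. So this image contains no transposition, and for $p=3$ it contains no $3$-cycle. The subgroup $\SG_5$ permutes the exceptional lines of a contraction $X\to\Pro^2$ with centres $p_1,\dots,p_5$.

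The nontrivial elements $\iota_{ij}$ and $\iota_{ijkl}$ of $\CG_2^4$ exchange the two classes in the pairs with the given indices. The group $\CG_2^4$ acts simply transitively on the lines, and $\iota_{ij}$ sends each line to a disjoint one. The elements $\iota_{ijkl}$ are reflections of $\Pro^4$ and fix hyperplane sections pointwise. For $p\ne2$ the surface is an intersection of two diagonal quadrics, and $\iota_{ij}$ changes the signs of $x_i$ and $x_j$.

If a point $z\in X$ lies on no line, the blowup $X_z$ is a smooth cubic surface. Hyperplane sections of $X$ singular at $z$ define a conic bundle $X_z\to\Pro^1$ with five singular fibres. The $i$-th one consists of the proper transforms of the conics of classes $F_i$ and $F_i'$ through $z$.

In the next three lemmas $X$ is a del Pezzo $\Gamma$-surface of degree $4$.

\begin{lemma}\label{C3}
If $N\lhd\Gamma$ has order $3$, then $X/N$ is good.
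\end{lemma}

\begin{proof}
Here $p\ne3$, and we may assume that $N=\langle(123)\rangle$. On $\Pro^2$ the group has exactly three fixed points $p_4,p_5,z$, and they are not collinear. The point $z$ is not on the conic through the $p_i$, since $N$ has only two fixed points on that conic. So $z$ lies on no $N$-invariant line of $X$. At most two lines pass through a point of $X$, so $z$ lies on no line at all. It is the only $N$-fixed point with this property, hence it is $\Gamma$-fixed.

The group $N$ permutes the first three singular fibres of $X_z\to\Pro^1$. The other two lie over its two fixed points in $\Pro^1$. So at most three fibres of $X_z/N$ are not prime, and Lemma \ref{conic} applies.
\end{proof}

\begin{lemma}\label{char2}
If $p=2$ and $N\lhd\Gamma$ is $\langle\iota_{12}\rangle$ or $\langle\iota_{12},\iota_{13}\rangle$, then $X/N$ is good.
\end{lemma}

\begin{proof}
The group $N$ preserves the conic bundles $|F_4|$ and $|F_5|$ and moves their singular fibres. A nontrivial $2$-group acting on $\Pro^1$ in characteristic $2$ has exactly one fixed point. So $N$ has exactly one fixed point on the target of the birational morphism $X\to\Pro^1\times\Pro^1$ given by these bundles. No point of a line is $N$-fixed. Hence $N$ has exactly one fixed point $z\in X$, which is $\Gamma$-fixed and lies on no line.

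The group $N$ preserves all five singular fibres of $X_z\to\Pro^1$, so it acts trivially on the base. The element $\iota_{12}$ exchanges the components of the first two, so the corresponding fibres of $X_z/N$ are prime. Lemma \ref{conic} applies.
\end{proof}

In characteristic zero the next lemma is proved in \cite[Section 5]{Tr18}, by the same construction.

\begin{lemma}\label{V4}
If $p\ne2$ and $N=\langle\iota_{12},\iota_{13}\rangle\lhd\Gamma$, then $X/N$ is $\Gamma$-birational to a del Pezzo $\Gamma$-surface of degree $4$.
\end{lemma}

\begin{proof}
The involution $\iota_{ij}$ fixes the four points $x_i=x_j=0$, and the singularities of $X/N$ have type $A_1$. Apply Lemma \ref{DuVal} to the sections $x_1=0$, $x_2=0$ and $x_3=0$. It gives a weak del Pezzo surface of degree $1+3$. Every $(-2)$-curve of the resolution meets a contracted curve, so no $(-2)$-curve remains.
\end{proof}

\begin{proof}[Proof of Proposition \ref{DP4}]
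By Proposition \ref{DP5} the morphism $f$ is finite. Factor it through $\widehat Y\to Y=\widehat Y/G$. By Corollary \ref{quot} the $\widehat\Gamma$-surface $\widehat Y$ is not good. It is incontractible, since a proper equivariant contraction of it would be an image of a del Pezzo surface of degree at least $5$. Proposition \ref{simply} now gives $X=\widehat Y$. Thus $\widehat\Gamma$ acts on $X$, the group $G\lhd\widehat\Gamma$ acts with isolated fixed points, and $Y=X/G$. By Corollary \ref{quot}, the quotient of $X$ by a subgroup of $G$ normal in $\widehat\Gamma$ is never good. In particular, $G$ has no characteristic subgroup of order $3$, by Lemma \ref{C3}.

Put $N=G\cap\CG_2^4\lhd\widehat\Gamma$ and $\overline G=G/N\subset\SG_5$. The group $N$ contains no reflection. So up to numbering it is trivial, $\langle\iota_{12}\rangle$ or $\langle\iota_{12},\iota_{13}\rangle$. An involution of $W(D_5)$ lying over $(12)(34)$ is conjugate to $(12)(34)$ by an element of $\CG_2^4$. If it acts on $X$, it therefore comes from an involution of $\Pro^2$ and fixes a curve. Hence all involutions of $G$ lie in $N$.

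Suppose that $|\overline G|$ is even, and number the pairs so that some $g\in G$ lies over $(12)(34)$. Then $g^2$ is a nontrivial element of $N\cap\langle\iota_{12},\iota_{34}\rangle$, say $g^2=\iota_{12}$. If $|N|=4$, invariance under $g$ forces $N=\langle\iota_{12},\iota_{15}\rangle$, and then $g\iota_{15}$ is an involution outside $N$. So $N=\langle\iota_{12}\rangle$. The group $\overline G$ preserves $\{1,2\}$ and does not contain $(12)$, so it embeds in $\SG_3$. If $|\overline G|=6$, then $G$ has a characteristic subgroup of order $3$. Therefore $|G|=4$.

Suppose that $|\overline G|$ is odd, so that it is $1$, $3$ or $5$. If it is $5$, then $N$ is trivial and $G$ preserves a unique line, contrary to incontractibility. If it is $3$, then $|N|=4$, since otherwise $G$ has a characteristic subgroup of order $3$. In this case $p\ne2$ by Lemma \ref{char2}, and $Y=(X/N)/\overline G$ is good by Lemmas \ref{V4} and \ref{C3}, a contradiction. Therefore $G=N$.

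So $|G|$ divides $4$, and $N$ is nontrivial whenever $G$ is. For $p=2$, Lemma \ref{char2} shows that $G$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\ka$ is perfect, $Y\otimes\kka$ is normal, and it is a $\Gamma$-surface for $\Gamma=\Gal(\kka/\ka)$. It is good by Propositions \ref{DP5} and \ref{DP4}. The smooth model with $K^2\geqslant5$ and the birational map to it are defined over a finite extension of $\ka$, so Galois descent gives the required surface $S$.

If $X(\ka)\ne\varnothing$ or $Y$ has a smooth $\ka$-point, then $S(\ka)\ne\varnothing$ by the Lang--Nishimura lemma. A minimal model of $S$ then has a $\ka$-point and $K^2\geqslant5$. Such a surface over a perfect field is $\ka$-rational by \cite[Chapter 4]{Isk96}.
\end{proof}

\section{Examples of nonrational images}

A minimal del Pezzo surface of degree $4$ with a $\ka$-point shows that case (i) must be excluded from Theorem \ref{main}. For case (ii), non-$\ka$-rational quotients by $\CG_2$, $\CG_2^2$ and $\CG_4$ are constructed in \cite[Section 6]{Tr18}. The two examples below concern the other hypotheses.

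\begin{example}
Let $\ka$ be algebraically closed of characteristic $p>2$. Zariski \cite{Zar58} found polynomials $g$ for which the field $\ka(x,y,g(x,y)^{1/p})$ is not rational. Let $Y$ be the normalization of $\Pro^2$ in this field. The Frobenius morphism of the plane factors through a finite morphism $\Pro^2\to Y$. So Theorem \ref{main} fails without separability.
\end{example}

\begin{example}
Let $\ka=\Q$ and $P(s,t)=(s^2-t^2)(4t^2-s^2)$. The surface
$$
X=\{w^2+z^4=P(s,t)\}\subset\Pro(1,1,1,2)
$$
is a del Pezzo surface of degree $2$ containing the point $(s:t:z:w)=(1:1:0:0)$. For odd $n$ consider the normal surface
$$
Y_n=\{a^2+b^2=P(s,t)^n\}\subset\Pro(1,1,2n,2n).
$$
The formulas $a\pm\sqrt{-1}\,b=(w\pm\sqrt{-1}\,z^2)^n$ define a finite morphism $X\to Y_n$ of degree $2n$ over $\Q$. Dividing $a$ and $b$ by $P^{(n-1)/2}$ shows that $Y_n$ is birational to $Y_1$. The real locus of $Y_1$ consists of smooth points and has two connected components, lying over the intervals $1\leqslant|s/t|\leqslant2$. So $Y_n$ is not rational over $\mathbb R$, and hence not over $\Q$. The group $\Aut(X\otimes\kka)$ is finite, so for large $n$ the morphism is not a quotient. Thus in degree $2$ a morphism with non-$\ka$-rational image need not be Galois, and its degree is not bounded.
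\end{example}

\end{document}
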